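\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\old}{old}
\newcommand{\pe}{\trianglelefteq}

\title{A short proof of product structure for\\
shallow minors and powers of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distel, Hickingbotham, Seweryn and Wood proved that for planar $G$, every
$(r,s)$-shallow minor of $G\boxtimes K_d$ is contained in
$J\boxtimes P\boxtimes K_{f(d,r,s)}$, where $P$ is a path and
$\tw(J)\le 15\,288\,899$. We give a short proof based on one greedy procedure.
It gives $\tw(J)\le 19$, and it works unchanged on every surface. The same
procedure reproves their theorem on blocking partitions of planar graphs and
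extends it to all proper minor-closed classes.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, $\boxtimes$ is the strong product, and
\emph{contained in} means isomorphic to a subgraph of. A graph $H$ is an
\emph{$(r,s)$-shallow minor} of a graph $G$ if $G$ has pairwise disjoint
connected rooted subgraphs $B_x$, for $x\in V(H)$, such that
\begin{itemize}
\item some edge joins $B_x$ to $B_y$ whenever $xy\in E(H)$, and
\item in $B_x$, every non-root vertex has degree at most $s$ and is at distance
at most $r$ from the root.
\end{itemize}

\paragraph{Previous results.}
Every planar graph is contained in $J\boxtimes P\boxtimes K_3$ with $P$ a path
and $\tw(J)\le3$ \cite{DJMMUW}. Similar theorems were proved for $k$-planar
graphs and $k$-th powers of bounded-degree planar graphs \cite{DMW23}, and for
shallow minors \cite{HW}, but with $\tw(J)$ growing with $k$ or $r$.

The main theorem of Distel, Hickingbotham, Seweryn and Wood \cite{DHSW} removes
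this dependence. It says that for planar $G$, every $(r,s)$-shallow minor of
$G\boxtimes K_d$ is contained in $J\boxtimes P\boxtimes K_c$ with
$\tw(J)\le15\,288\,899$, where their proof gives $c\le(sd)^{O(r!)}$. For Euler
genus $g$ they obtain $\tw(J)\le963\,922\,179$, with $c$ also depending on $g$.
We know of no other proof and no better treewidth bounds.

\paragraph{What is new.}
We prove the following, which contains both statements.

\begin{theorem}\label{main}
Let $G$ have Euler genus at most $g$, and let $H$ be an $(r,s)$-shallow minor of
$G\boxtimes K_d$. Then $H$ is contained in $J\boxtimes P\boxtimes K_c$, where $P$
is a path,
\[
\tw(J)\le 19\qquad\text{and}\qquad c=(2g+2)(2g+3)(10r+1)\,d\,(ds+1)^{3r}.
\]
\end{theorem}

So the corollaries in \cite{DHSW} on powers, $k$-planar graphs, string graphs and
fan-bundle planar graphs all hold with treewidth $19$.

The proof in \cite{DHSW} builds a \emph{blocking partition} from a plane
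embedding, through some twenty claims. It contracts such partitions repeatedly,
and then applies the product theorems of \cite{DJMMUW} and \cite{HW}. Surfaces
need a further argument. Our proof, in Sections 2--4, has none of these stages.
It consists of a procedure with two rules, four short lemmas and a count. It
quotes only three standard facts.

A \emph{layering} of $G$ is a map $\lambda\colon V(G)\to\mathbb Z$ that changes
by at most $1$ along each edge. A vertex set is \emph{connected} if it induces a
non-empty connected subgraph.
\begin{itemize}
\item[(F1)] A graph of Euler genus at most $g$ has no $K_{3,2g+3}$ minor. This
follows from Euler's formula.
\item[(F2)] Such a graph has a layering and a tree-decomposition in which each
bag has at most $2g+3$ vertices in each layer \cite{DMW17}. (For a plane
triangulation, take one bag per face, consisting of the three paths from that
face to the root of a breadth-first search tree.)
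\item[(F3)] If a family of connected sets in a graph has no $t$ pairwise disjoint
members, then every tree-decomposition has at most $t-1$ bags whose union meets
all members \cite[(8.7)]{RS}.
\end{itemize}

Sections 5 and 6 are not needed for Theorem~\ref{main}. Section~5 uses the same
procedure to reprove the planar blocking partition theorem of \cite{DHSW}, and to
extend it to $K_t$-minor-free graphs. Section~6 gives treewidth $3$ for powers of
bounded-degree planar graphs, and treewidth $9$ with $c$ polynomial in $k$ for
$k$-planar graphs. The extension and the polynomial bound answer questions in
\cite{DHSW}.

\paragraph{Sources of the ideas.}
The procedure is a variant of the buffered cop decomposition of Chang, Conroy,
Le, Milenkovi\'c, Solomon and Than \cite{CCLMST}, which builds on
\cite{Andreae,AGGNT}. Lemmas~\ref{buffer} and~\ref{depth} adapt their buffer and
radius arguments. Lemma~\ref{seeds} adapts an argument of Illingworth, Scott and
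Wood \cite{ISW}. Sending a branch set to the oldest part it meets follows
\cite{DMW23,HW}, and the count in Lemma~\ref{chains} is known \cite{GKRSS,PS}.
All of these are proved here in full. Our contribution is to grow the buffers
only along arcs of a digraph of bounded out-degree, which copes with vertices of
large degree, and to show that this growth is compatible with the possibly
disconnected separators of \cite{ISW}. Theorem~\ref{main} then follows in one
pass.

\section{The procedure}

Fix a graph $G$, an integer $k\ge0$, and a set of \emph{arcs} $u\to v$, each an
orientation of an edge of $G$. An edge may carry zero, one or two arcs. A walk
$v_0v_1\dots v_p$ in $G$ is \emph{short} if $p\le k+1$ and $v_i\to v_{i+1}$ for
$1\le i<p$. There is no condition on the first edge. We write $N(C)$ for the set
of vertices outside $C$ with a neighbour in $C$.

We partition $V(G)$ into \emph{parts}, which are created one at a time and may
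grow later. A part is \emph{older} than those created after it. A vertex is
\emph{free} while it is in no part. A \emph{region} is the vertex set of a
component of the subgraph induced by the free vertices. Each region $C$ carries a
\emph{list} $L(C)$ of parts. Initially all vertices are free and all lists are
empty. While a region exists, pick one, say $C$, and apply one of two rules.
\begin{description}
\item[Drop.] If some $X\in L(C)$ has no neighbour in $C$, delete one such $X$
from $L(C)$ and perform $k$ rounds of growth. In a round, simultaneously, each
free $v\in C$ that has an arc $u\to v$ with $u$ in a listed part \emph{younger
than $X$} chooses one such $u$ and joins the part of $u$.
\item[Seed.] Otherwise, choose a non-empty subset of $C$, the \emph{seed}, and
make it a new part $Y$. Call the members of $L(C)$ the \emph{parents} of $Y$, put
$D(Y):=C$, and add $Y$ to $L(C)$.
\end{description}
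After either step, each region contained in $C$ inherits a copy of the updated
list. A step that assigns no vertex shortens a list, so the procedure terminates.
In this section the seeds are arbitrary.

A dropped part misses $N(C)$, and the vertices taken from $C$ go to parts on the
updated list. So by induction, every region $C$ satisfies:
\begin{itemize}
\item[(P1)] every vertex of $N(C)$ lies in a part in $L(C)$;
\item[(P2)] if $A\in L(C)$, then $C\subseteq D(A)$ and every older member of
$L(C)$ is a parent of $A$.
\end{itemize}
Write $X\pe Y$ if $X=Y$ or $X$ is a parent of $Y$. This relation need not be
transitive. For a non-empty vertex set or walk $S$, let $\old(S)$ be the oldest
part of the final partition that meets $S$. Then:
\begin{itemize}
\item[(P3)] if $X\pe Y$ and $Z\pe Y$, and $X$ is not younger than $Z$, then
$X\pe Z$;
\item[(P4)] every connected set $S$ is contained in $D(\old(S))$.
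\end{itemize}
Here (P3) follows from (P2). For (P4), let $A=\old(S)$. By (P2), $A$ grows only
inside $D(A)$, so $S$ meets $D(A)$. By (P1), $N(D(A))$ is covered by parts older
than $A$, so $S$ avoids it.

\begin{lemma}\label{buffer}
Let $W$ be a short walk that starts in $X=\old(W)$ and ends in a connected set
$S$. If $\old(S)$ is not older than $X$, then $X\pe\old(S)$. In particular,
$X\pe A$ for the part $A$ containing the last vertex of $W$.
\end{lemma}

\begin{proof}
Let $W=v_0\dots v_p$ and $Y=\old(S)$. Suppose that $Y$ is younger than $X$ but
$X$ is not a parent of $Y$. By (P4), $v_p\in D(X)\cap D(Y)$. So the region of
$v_p$ lists $X$ just after $X$ is created, but does not list $X$ just before $Y$
is created. Hence $X$ was dropped from the list of some region $C\ni v_p$, in a
step that left $v_p$ free.

At that step $X$ is disjoint from $C\cup N(C)$. It stays so, because $N(C)$ has
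no free vertices and no later region inside $C$ lists $X$. Thus
$v_0\notin C\cup N(C)$. Let $v_i$ be the last vertex of $W$ outside $C$. Then
$v_i\in N(C)$, so $i\ge1$. By (P1), $v_i$ lies in a listed part other than $X$,
and this part is younger than $X=\old(W)$. Since
$v_i\to v_{i+1}\to\dots\to v_p$, induction on $j$ shows that after $j$ rounds
$v_{i+j}$ lies in a listed part younger than $X$. As $p-i\le k$, the step did not
leave $v_p$ free, a contradiction.

For the last assertion take $S=\{v_p\}$.
\end{proof}

Give seed vertices \emph{depth} $0$. When $v$ joins a part by an arc $u\to v$,
give it depth one more than that of $u$. A vertex of depth $n$ is then reached
from the seed of its part by a directed path of length $n$ inside that part.

\begin{lemma}\label{depth}
In a part with $h$ parents, every vertex has depth at most $hk$.
\end{lemma}

\begin{proof}
We claim that if $A\in L(C)$ and exactly $j$ parents of $A$ are missing from
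$L(C)$, then all vertices of $A\cap N(C)$ have depth at most $jk$. This holds
when $A$ is created. A step at $C$ enlarges $A$ only if it drops a part older
than $A$. By (P2) that part is a parent of $A$, so $j$ increases by one. The new
vertices of $A$ grow from $A\cap N(C)$ in $k$ rounds, so they have depth at most
$(j+1)k\le hk$. Each resulting region $C'$ has $N(C')\subseteq C\cup N(C)$, so
the claim is preserved. The lemma follows.
\end{proof}

\section{Three parents suffice}

\begin{lemma}\label{seeds}
Suppose that $G$ has no $K_{3,t}$ minor, where $t\ge2$, and fix a
tree-decomposition of $G$. The seeds can be chosen so that each lies in a union
of at most $t-1$ bags and each part has at most three parents.
\end{lemma}

\begin{proof}
We maintain the following for every region $C$. It is trivial at the start.
\begin{itemize}
\item[$(*)$] At most three parts meet $N(C)$. There are pairwise disjoint
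connected sets $U_A\subseteq V(G)\setminus C$, one for each such part $A$, with
$A\cap N(C)\subseteq U_A$.
\end{itemize}
The sets $U_A$ may depend on $C$. In a Drop step only parts meeting $N(C)$ can
grow. Add to each $U_A$ the vertices that join $A$. Each is adjacent to a vertex
already in $U_A$, so $(*)$ holds for the new regions.

In a Seed step the listed parts are exactly those meeting $N(C)$, so the new part
$Y$ has at most three parents. If it has at most two, take one vertex of $C$ as
the seed and put $U_Y:=Y$.

Suppose it has three. Call a connected subset of $C$ \emph{full} if it has a
neighbour in each of the three parents. There are no $t$ disjoint full sets,
since with the three sets $U_A$ they would form a $K_{3,t}$ minor. By (F3), some
union of at most $t-1$ bags meets every full set. Let the seed $Y$ be a minimal
subset of this union that meets every full set. It is non-empty because $C$ is
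full. By minimality, for each $y\in Y$ there is a full set $F_y$ with
$F_y\cap Y=\{y\}$. In particular, $Y\subseteq C$.

Let $C'\subseteq C\setminus Y$ be a new region. It is not full, so some parent
$X$ has no neighbour in $C'$. Hence at most three parts meet $N(C')$. For each
$y\in Y$, take a path $P_y$ in $F_y$ from $y$ to a vertex with a neighbour in
$X$. Then $P_y-y$ is either empty or a connected subset of $C\setminus Y$ with a
neighbour in $X$, so it avoids $C'$. Therefore
\[
U_Y:=U_X\cup\bigcup_{y\in Y}V(P_y)
\]
is connected, contains $Y$, and avoids $C'$ and the other two sets $U_A$.
Together with those two sets it establishes $(*)$ for $C'$.
\end{proof}

Let $R_p(Y)$ be the set of parts reached from $Y$ by passing to a parent at most
$p$ times. Let $J_p$ be the graph on the parts obtained by joining each $Y$ to
all other members of $R_p(Y)$.

\begin{lemma}\label{chains}
If each part has at most three parents, then $\tw(J_p)\le\binom{p+3}{3}-1$ for
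$p\ge1$. So $J_1,J_2,J_3$ have treewidth at most $3,9,19$ respectively.
\end{lemma}

\begin{proof}
By (P3), the sets $R_1(Y)$ are the bags of a tree-decomposition of $J_1$: add
them in order of creation, attaching the bag of $Y$ to that of its youngest
parent (or anywhere, if it has no parent). Now replace each bag $R_1(Y)$ by
$R_p(Y)$. The new bag contains $X$ exactly when the old one meets
$\{A:X\in R_{p-1}(A)\}$, which is connected in $J_1$. So we obtain a
tree-decomposition of $J_p$. It remains to bound $|R_p(Y)|$.

For $X\in R_p(Y)$, choose a shortest chain $Y=X_0,X_1,\dots,X_q=X$ in which each
$X_i$ is a parent of $X_{i-1}$. Subject to this, minimise the sum of the creation
times. Let $a_i\in\{0,1,2\}$ be the number of parents of $X_{i-1}$ older than
$X_i$. The sequence $(a_1,\dots,a_q)$ determines $X$.

Let $1\le i<q$, and let $Z$ be a parent of $X_{i-1}$ older than $X_i$. By (P3),
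$Z$ is a parent of $X_i$. It is older than $X_{i+1}$, since otherwise
$X_{i+1}\pe Z$ by (P3), and using $Z$ in place of $X_i$ gives a better chain.
Hence $a_i\le a_{i+1}$. Padding with $3$'s gives a non-decreasing sequence in
$\{0,1,2,3\}^p$, and there are $\binom{p+3}{3}$ of these.
\end{proof}

\section{Proof of Theorem~\ref{main}}

It suffices to give a map $V(H)\to V(J)$ that sends adjacent vertices to equal or
adjacent vertices, and a layering of $H$, such that at most $c$ vertices share
both their image and their layer.

Let $B_x$, for $x\in V(H)$, be the given rooted subgraphs of $G\boxtimes K_d$.
Passing to breadth-first search trees, we may assume that they are trees. Let
$\pi$ be the projection to $V(G)$. Put $S_x:=\pi(V(B_x))$, and let $v_x$ be the
projection of the root of $B_x$. Each $S_x$ is connected, and each vertex of $G$
lies in $S_x$ for at most $d$ vertices $x$. If $xy\in E(H)$, then $S_x\cup S_y$
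is connected, and $v_x$ and $v_y$ are at distance at most $2r+1$.

Create an arc $\pi(a)\to\pi(b)$ whenever $ab$ is an edge of some $B_x$, the
vertex $a$ is not its root, and $\pi(a)\ne\pi(b)$. Every vertex of $G$ has
out-degree at most $ds$. Put $k:=r$. A subpath of a root-to-leaf path of $B_x$
has length at most $r$, and the root is not an internal vertex of it. So,
traversed in either direction, it projects to a short walk once stationary steps
are omitted.

Take a layering $\lambda$ and a tree-decomposition from (F2). Run the procedure
with the seeds of Lemma~\ref{seeds}, where $t=2g+3$ by (F1). Each part has at
most three parents, and each seed has at most $(2g+2)(2g+3)$ vertices in each
layer. Let $J:=J_3$, so $\tw(J)\le19$ by Lemma~\ref{chains}. Map $x\in V(H)$ to
$\old(S_x)$, and give it the layer $\lfloor\lambda(v_x)/(2r+1)\rfloor$. The
latter defines a layering of $H$.

\medskip\noindent
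\emph{Step 1: if a part $A$ meets $S_x$, then $X:=\old(S_x)$ lies in $R_2(A)$.}

Let $Q$ be the part containing $v_x$. Apply Lemma~\ref{buffer} to the projection
of a path in $B_x$ from a vertex of $\pi^{-1}(X)$ to the root. This gives
$X\pe Q$. Next take a path in $B_x$ from the root to a vertex of $\pi^{-1}(A)$,
and let $Z$ be the oldest part meeting its projection. Follow this path in both
directions from a vertex of $\pi^{-1}(Z)$. Lemma~\ref{buffer} gives $Z\pe Q$ and
$Z\pe A$. Since $X$ is not younger than $Z$, (P3) gives $X\pe Z$. Hence
$X\in R_2(A)$.

\medskip\noindent
\emph{Step 2: adjacent vertices have equal or adjacent images.}

Let $xy\in E(H)$, with $X=\old(S_x)$ older than $Y=\old(S_y)$. Take a path in
$S_x\cup S_y$ from $Y$ to $X$. Let $u$ be its first vertex lying in a part older
than $Y$, and call that part $A$. Then $u\notin S_y$, so $A$ meets $S_x$. The
vertices before $u$ form a connected set $S$ with $\old(S)=Y$. The edge from $u$
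to its predecessor is a short walk, so $A\pe Y$ by Lemma~\ref{buffer}. By Step~1,
$X\in R_3(Y)$.

\medskip\noindent
\emph{Step 3: at most $c$ vertices $x$ have a given image $X$ and a given layer.}

For such an $x$, choose $w\in S_x\cap X$. By Lemma~\ref{depth}, $w$ is reached
from a vertex $z$ of the seed of $X$ by a directed path of length at most $3r$.
So $z$ is within distance $4r$ of $v_x$, and hence lies in one of
$(2r+1)+8r=10r+1$ prescribed layers of $G$. There are at most
$(2g+2)(2g+3)(10r+1)$ choices for $z$, then at most $(ds+1)^{3r}$ for $w$, and
then at most $d$ for $x$. The product is $c$. \qed

\section{Blocking partitions}

An \emph{$\ell$-blocking partition} of $G$ is a partition of $V(G)$ into
connected sets, which we call \emph{clusters}, such that every path of length
greater than $\ell$ has two vertices in one cluster. Its \emph{width} is the size
of a largest cluster. It is shown in \cite{DHSW} that planar graphs of maximum
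degree $\Delta$ have $222$-blocking partitions of width $\Delta^{O(1)}$, and an
analogue for $K_t$-minor-free graphs is left open. As in \cite{DHSW}, we cut
minimum Steiner trees at widely spaced edges.

\begin{theorem}
Let $h\ge1$, $\ell:=3^{h+1}-2$ and $M:=(2h+1)\ell+1$. Every $K_{h+2}$-minor-free
graph of maximum degree $\Delta$ has an $\ell$-blocking partition of width at
most $8hM(\Delta+1)^{h\ell}$. In particular, every planar graph has a
$79$-blocking partition of width at most $13296(\Delta+1)^{237}$.
\end{theorem}

\begin{proof}
Run the procedure with $k=\ell$ and both arcs on every edge. As each seed, take a
smallest connected subset of $C$ with a neighbour in every listed part. Then
every part is connected and adjacent to its parents. By (P3), a part and its
parents form a complete minor, so each part has at most $h$ parents.

Fix a part $A$ and a spanning tree $T$ of its seed. Trace back the arcs by which
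vertices joined $A$. By Lemma~\ref{depth}, this leads from each $v\in A$ to a
vertex $\sigma(v)$ of $T$ in at most $h\ell$ steps, along a path in $A$ on which
$\sigma$ is constant.

For each parent of $A$, mark one vertex of $T$ that was adjacent to it when $A$
was created. By minimality, every vertex of degree $1$ in $T$ is marked. Call a
vertex \emph{plain} if it is unmarked and has degree $2$ in $T$. At most $2h$
vertices of $T$ are not plain, and the plain vertices form at most $2h$ maximal
paths, called \emph{threads}.

Choose a maximal family of disjoint paths in $T$, each consisting of $2M$ plain
vertices, and cut the middle edge of each. This breaks $T$ into \emph{pieces}. A
piece has fewer than $4M$ vertices on each thread, so it has at most $8hM$
vertices. Let the clusters in $A$ be the preimages of the pieces under $\sigma$.
They are connected and have size at most $8hM(\Delta+1)^{h\ell}$.

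We claim that a path $W$ of length at most $\ell+1$ with $\old(W)=A$ meets at
most two clusters in $A$. Suppose it meets three. Since the pieces are arranged
in a tree, there are $u,v\in V(W)\cap A$ such that the path in $T$ from
$\sigma(u)$ to $\sigma(v)$ contains two cut edges. Between these edges lie $M$
consecutive plain vertices. Deleting them splits $T$ into two trees, one
containing $\sigma(u)$ and the other $\sigma(v)$. By (P4), $A$ and $W$ lie in
$D(A)$. So $\sigma(u)$ and $\sigma(v)$ are joined in $D(A)$ by a path of length
at most $2h\ell+\ell+1=M$. This path reconnects the two trees using at most $M-1$
further vertices, contradicting the minimality of the seed.

Now suppose that a path $W_0$ with $\ell+2=3^{h+1}$ vertices meets each cluster
at most once. For $i=0,\dots,h$, let $W_{i+1}$ be a longest component of
$W_i-\old(W_i)$. By the claim, at most two vertices are deleted each time, so
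$W_i$ has at least $3^{h+1-i}$ vertices. The parts
$\old(W_0),\dots,\old(W_{h+1})$ are distinct and successively younger. For
$i\le h$, a subpath of $W_i$ from $\old(W_i)$ to $W_{h+1}$ is short, so
$\old(W_i)\pe\old(W_{h+1})$ by Lemma~\ref{buffer}. Thus $\old(W_{h+1})$ has $h+1$
parents, a contradiction.
\end{proof}

\section{Sharper bounds for powers and $k$-planar graphs}

The graph $G^k$ joins distinct vertices at distance at most $k$ in $G$. A graph
is \emph{$(g,k)$-planar} if it can be drawn in a surface of Euler genus at most
$g$ with at most $k$ crossings on each edge and no three edges crossing at one
point. Throughout this section $k\ge1$ and $\gamma:=(2g+2)(2g+3)$. The layering
$\lambda$ and the seeds are chosen as in Section~4.

\begin{theorem}
If $G$ has Euler genus at most $g$ and maximum degree $\Delta$, then $G^k$ is
contained in $J\boxtimes P\boxtimes K_c$ with $\tw(J)\le3$ and
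$c=9k\gamma(\Delta+1)^{4k}$.
\end{theorem}

\begin{proof}
Run the procedure with both arcs on every edge. Let $S_x$ be the ball of radius
$k$ about $x$. Map $x$ to $\old(S_x)$ and to the layer
$\lfloor\lambda(x)/k\rfloor$. Let $xy\in E(G^k)$, with $X=\old(S_x)$ not younger
than $\old(S_y)$. A shortest path from $X$ to $x$ is short, lies in $S_x$, and
ends in $S_y$. So $X\pe\old(S_y)$ by Lemma~\ref{buffer}, and we may take $J=J_1$.
Each $x$ is within distance $4k$ of the seed of $\old(S_x)$, so counting as in
Step~3 gives $c$.
\end{proof}

It is conjectured in \cite{DHMW} that treewidth $3$ is optimal even for subcubic
planar graphs and $k=1$.

\begin{theorem}
Every $(g,k)$-planar graph $H$ is contained in $J\boxtimes P\boxtimes K_c$ with
$\tw(J)\le9$ and $c=\gamma(27k+1)(2k+3)^{13}$.
\end{theorem}

\begin{proof}
We may assume that no edge crosses itself. Form $G$ by placing a \emph{dummy}
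vertex at each crossing and merging parallel edges. Each edge $e$ of $H$ becomes
a path $W_e$ with at most $k$ internal vertices. In this proof, a \emph{short}
walk is a single vertex or a subpath of some $W_e$, in either direction. A
\emph{link} is a short walk of positive length that starts at a dummy vertex.
Links have length at most $k$, and at most $2k+2$ links start at any vertex.

Say that a set $Z$ is \emph{fed} by a set $A$ disjoint from it if each $z\in Z$
is the end of a link that starts in $A$ and otherwise lies in $Z$.

\medskip\noindent
\emph{Claim. If $Z$ is fed by a disjoint union $A_1\cup\dots\cup A_m$, then $Z$
can be split into sets $Z_1,\dots,Z_m$ so that each $z\in Z_i$ is joined to $A_i$
by a path in $A_i\cup Z_i$, and is also reached from $A_i$ by at most $2^{m-1}$
consecutive links.}

\medskip
This is trivial for $m=1$. For $m>1$, let $Z'$ be the set of ends of links that
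start in $A_1\cup\dots\cup A_{m-1}$ and otherwise lie in $Z$. Then $Z'$ is fed by
this union. Distribute it by induction, enlarging each $A_i$ with $i<m$ to a set
$A_i'$. Each $z\in Z\setminus Z'$ is the end of a link that starts in $A_m$ and
otherwise lies in $Z$. Let $Z_m$ consist of the components of $G[Z\setminus Z']$
with a neighbour in $A_m$, and put $Z'':=Z\setminus(Z'\cup Z_m)$. For $z\in Z''$,
its link must meet $Z'$, and after its last vertex in $Z'$ it lies in $Z''$. So
$Z''$ is fed by $A_1'\cup\dots\cup A_{m-1}'$. Distributing $Z''$ by induction
proves the claim.

\medskip
Replace the rounds of growth in the Drop rule as follows. Let $A_1,\dots,A_m$ be
the intersections of $N(C)$ with the listed parts younger than $X$. Let $Z$ be
the set of ends of links that start in their union and otherwise lie in $C$.
Distribute $Z$ among these parts by the claim.

The three lemmas on the procedure carry over. In the proof of Lemma~\ref{buffer},
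$v_i\dots v_p$ is a link, so $v_p\in Z$. In the proof of Lemma~\ref{seeds}, the
sets $U_A$ stay connected by the claim. So lists have at most four members, and
$m\le3$. In the proof of Lemma~\ref{depth}, measure depth by the number of links
needed from the seed, and replace $k$ by $4$. Thus every vertex is reached from
the seed of its part by at most $12$ links.

For $x\in V(H)$, let $S_x$ consist of $x$ and the dummy vertices on its edges.
Map $x$ to $\old(S_x)$ and to the layer $\lfloor\lambda(x)/(k+1)\rfloor$. Let
$xy\in E(H)$, with $X=\old(S_x)$ not younger than $Y=\old(S_y)$. The set
$S_y\cup\{x\}$ is connected; let $A$ be the oldest part meeting it.
Lemma~\ref{buffer}, applied to a short walk in $S_x$ from $X$ to $x$, gives
$X\pe A$. Either $A=Y$, or $x\in A$ and an edge from $x$ to $S_y$ gives $A\pe Y$.
So we may take $J=J_2$.

Finally, $x$ is reached from the seed of $\old(S_x)$ by at most $13$ links. Given
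the image and layer of $x$, there are at most $\gamma(27k+1)$ choices for the
seed vertex, and then at most $(2k+3)^{13}$ choices for $x$.
\end{proof}

\begin{remark}
In Theorem~\ref{main} itself, $c$ cannot be polynomial in $d,r,s$ for any
constant treewidth bound $t$. This answers another question in \cite{DHSW}.

Let $T$ be the complete binary tree of height $r=m(t+1)$, and let $H$ join each
vertex of $T$ to all its descendants. Placing the subtree below $x$ in the copy
of $T$ indexed by the depth of $x$ shows that $H$ is an $(r,3)$-shallow minor of
$T\boxtimes K_{r+1}$. Suppose that $H$ is contained in
$J\boxtimes P\boxtimes K_c$ with $3c\le2^m$. The root is adjacent to all other
vertices, so at most $3c$ vertices have any one image in $J$. Hence each vertex
$x$ of height at least $m$ has a descendant $m$ levels below it whose subtree
contains no vertex with the image of $x$. Descending in this way from the root
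gives $K_{t+2}\subseteq J$, so $\tw(J)>t$.
\end{remark}

\end{document}
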